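\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\Pf}{\mathcal{P}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\gl}{\operatorname{GL}}
\newcommand{\pgl}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\psl}{\operatorname{PSL}}
\newcommand{\sing}{\operatorname{Sing}}

\title[Plane foliations with many symmetries]{A short proof of the classification of plane foliations with large finite symmetry group}
\author{Claude}
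\date{Autonomous unpublished manuscript}
\subjclass[2010]{37F75, 32M25, 20B25}
\keywords{Holomorphic foliations, automorphisms, finite groups, Hesse pencil}

\begin{document}

\begin{abstract}
Muniz and Rosas found the largest finite order of the automorphism group of a degree $d$ foliation on $\PP^2$, and classified the foliations for which this order is at least $3(d^2+d+1)$. We give a short proof of both results. It rests on areas of lattice triangles and on the tangency with an invariant pencil, and it needs neither Molien series nor computer algebra.
\end{abstract}

\maketitle

\section{Introduction}

Jouanolou's foliation of degree $d$ on the complex projective plane \cite{J} has $3(d^2+d+1)$ automorphisms, and they are a key tool in showing that it has no algebraic leaf. Finite symmetry groups are common: by a theorem of Pereira and S\'anchez \cite{PS}, every foliation of general type on a projective surface has one. It is therefore natural to ask how large a finite automorphism group can be in a given degree. Corr\^ea and Muniz \cite{CM} showed that Jouanolou's example is extremal within a generic class of foliations. Muniz and Rosas \cite{MR} then answered the question completely, with the two theorems below.

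\begin{theorem}\label{bound}
Put $f(2)=24$, $f(3)=39$, $f(4)=216$ and $f(d)=6(d-1)^2$ for $d\ge5$. Every foliation $\F$ of degree $d\ge2$ on $\PP^2$ with finite automorphism group satisfies
\[
|\aut(\F)|\le f(d),
\]
and equality occurs in every degree.
\end{theorem}

We write $\mu_k$ for the group of $k$th roots of unity, and $\overline T,\overline I\subset\SL(2,\C)$ for the binary tetrahedral and icosahedral groups.

\begin{theorem}\label{main}
A foliation $\F$ of degree $d\ge2$ on $\PP^2$ satisfies
\[
3(d^2+d+1)\le|\aut(\F)|<\infty
\]
if and only if it is projectively equivalent to one of the following.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\upshape
\begin{tabular}{|l|c|c|c|}
\hline
Foliation & degree & $|\aut(\F)|$ & $\aut(\F)$\\ \hline
$\J_d$ & $d\ge2$ & $3(d^2+d+1)$ & $\mu_{d^2+d+1}\rtimes\mu_3$\\ \hline
$\F_d$, $\G_d$ & $d\ge5$ & $6(d-1)^2$ & $\mu_{d-1}^2\rtimes S_3$\\ \hline
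$\Sf$ & $2$ & $24$ & $\mu_2^2\rtimes S_3$\\ \hline
$\Hf_4$, $\Hf_7$ & $4$, $7$ & $216$ & Hessian group\\ \hline
$\Pf_5$ & $5$ & $96$ & $\overline T\rtimes\mu_4$\\ \hline
$\Pf_{11}$ & $11$ & $600$ & $\overline I\times\mu_5$\\ \hline
\end{tabular}
\end{center}
The foliations with $|\aut(\F)|=f(d)$ are $\J_3$ and all those below the first row.
\end{theorem}

These are the foliations of \cite{MR}; their equations are in Section \ref{examples}. Our statement adjusts the arXiv version of \cite{MR} in two small ways. We count $\Hf_7$ and $\Pf_{11}$ among the extremal foliations, since $f(7)=216$ and $f(11)=600$. We also write $\overline T\rtimes\mu_4$ for the group denoted there by $(\Z/2\Z\times\overline T)\cdot\Z/2\Z$, since the direct product $\Z/2\Z\times\overline T$ does not embed in $\gl(2,\C)$. The table in \cite{MR} also describes the geometry of each example in words, such as its type of fibration. These descriptions play no role in the classification and we do not rederive them.

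Our purpose is to give a simpler proof. Like \cite{MR}, we start from Blichfeldt's list of the finite subgroups of $\pgl(3,\C)$. In \cite{MR}, the groups preserving a triangle are treated through B\'ezout estimates for binomials, indices along a line and explicit systems of equations, with separate cases for invariant and non-invariant lines. We replace all this by the study of lattice triangles in one hexagon. For the primitive groups, \cite{MR} develops a Molien-type formula and evaluates it by computer. We instead exclude the three simple groups by counting points that must be singular, and we settle the Hessian groups by looking at the tangency with the Hesse pencil. We also verify the automorphism groups of all the examples.

Several ingredients are borrowed. The hexagon is the weight diagram used in the geometric invariant theory of foliations \cite{EM,P}, and reading diagonal symmetries from monomials is standard and is also done in \cite{MR}. Lemma \ref{stab} is in \cite{CM}, and \cite{MR} applies the same observation to the vertices of the Hesse triangles. Section \ref{poly} is a condensed form of the corresponding argument of \cite{MR}. The foliations $\F_d$, $\Hf_4$ and $\Hf_7$ are studied in \cite{MP}, and the tangency curve of the last two is noted in \cite{B}.

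Section \ref{prelim} fixes the notation and Section \ref{examples} presents the examples. Section \ref{org} derives both theorems from four propositions, which are proved in Sections \ref{triangle}--\ref{primitive}.

\section{Preliminaries}\label{prelim}

\subsection*{Foliations on $\PP^2$}
We use homogeneous coordinates $(X:Y:Z)$, and coordinates $(x,y)$ on the chart $Z=1$. A foliation $\F$ of degree $d$ is given by a form, unique up to a constant,
\[
\omega=A\,dX+B\,dY+C\,dZ,\qquad XA+YB+ZC=0,
\]
where $A,B,C$ are homogeneous of degree $d+1$ and have no common factor. Their common zeros form the set $\sing(\F)$. It has
\[
N:=d^2+d+1
\]
points, counted with multiplicity \cite{J}.

Put $\Omega=X\,dY\wedge dZ+Y\,dZ\wedge dX+Z\,dX\wedge dY$. A homogeneous vector field $v$ of degree $d$ defines $\F$ if $\omega=\iota_v\Omega$. If $\omega'$ defines a different foliation, of degree $d'$, then
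\[
\omega\wedge\omega'=\tau\,\Omega
\]
for a nonzero homogeneous polynomial $\tau$ of degree $d+d'+1$. The \emph{tangency curve} $\tau=0$ has multiplicity at least $2$ at every common singular point, since both forms vanish there.

\subsection*{Automorphisms}
A polynomial, form or vector field is \emph{semi-invariant} under a group of linear or projective maps if each matrix representing an element of the group multiplies it by a constant. The group $\aut(\F)$ is the largest subgroup of $\pgl(3,\C)$ under which $\omega$ is semi-invariant.

\begin{lemma}\label{stab}
Let $\Gamma\subset\aut(\F)$ be a finite group fixing a point $p$. Then $\Gamma\subset\gl(2,\C)$ in a suitable affine chart centered at $p$. If $\Gamma$ is nonabelian, or equivalently fixes no tangent direction at $p$, then $p\in\sing(\F)$.
\end{lemma}

\begin{proof}
By complete reducibility, $\Gamma$ preserves a line missing $p$, which we send to infinity. Likewise, a finite subgroup of $\gl(2,\C)$ fixes a direction exactly when it is diagonalizable, that is, abelian. At a regular point, $\Gamma$ fixes the direction of the leaf.
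\end{proof}

\begin{lemma}\label{finite}
If $\sing(\F)$ is not contained in the union of a line and a point, then $\aut(\F)$ is finite.
\end{lemma}

\begin{proof}
The fixed points of a nontrivial projective map lie in such a union. Hence $\aut(\F)$ acts faithfully on the finite set $\sing(\F)$.
\end{proof}

\section{Examples}\label{examples}

We check here that each foliation of Theorem \ref{main} has a finite automorphism group \emph{containing} the group in the table. Equality is proved in Section \ref{org}. In the first three subsections the affine coefficients are visibly coprime, and by cyclic symmetry $Z$ is not a common factor either. So the degrees are as stated.

\subsection{The Jouanolou foliation $\J_d$}
It is defined by $Y^d\partial_X+Z^d\partial_Y+X^d\partial_Z$, or by
\[
(x^dy-1)\,dx+(y^d-x^{d+1})\,dy.
\]
It is preserved by the cyclic permutations of the coordinates and by $g=\operatorname{diag}(\zeta^{d+1},\zeta,1)$, where $\zeta$ generates $\mu_N$. These maps generate $\mu_N\rtimes\mu_3$. The $N\ge7$ points $g^j(1:1:1)$ are singular, and by Vandermonde's determinant no three consecutive ones are collinear. Thus Lemma \ref{finite} applies.

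\subsection{The foliations $\F_d$, $\G_d$ and $\Sf$}\label{fgs}
They are given by the following homogeneous and affine forms, where the sums run over the cyclic permutations of $X,Y,Z$:
\begin{align*}
\F_d:\quad&\textstyle\sum X^d(Z\,dY-Y\,dZ),\\
&(y-y^d)\,dx-(x-x^d)\,dy;\\[3pt]
\G_d:\quad&\textstyle\sum X^{d-1}(XZ\,dY+XY\,dZ-2YZ\,dX),\\
&y(1+y^{d-1}-2x^{d-1})\,dx+x(1+x^{d-1}-2y^{d-1})\,dy;\\[3pt]
\Sf:\quad&\textstyle\sum YZ(Z\,dY-Y\,dZ),\\
&x(y^2-1)\,dx+y(1-x^2)\,dy.
\end{align*}
Put $k=d-1$ in the first two cases and $k=2$ in the third. The forms are semi-invariant under permutations of the coordinates and under diagonal matrices with entries in $\mu_k$, hence under $\mu_k^2\rtimes S_3$. The points $(x,y)\in\mu_k^2$ are singular and include the vertices of a parallelogram, so Lemma \ref{finite} applies.

\subsection{The Hessian foliations $\Hf_4$ and $\Hf_7$}\label{hesse}
The Hesse pencil is spanned by $U=X^3+Y^3+Z^3$ and $V=XYZ$. The Hessian group $H$ is its stabilizer in $\pgl(3,\C)$ and has order $216$. We use the following classical facts \cite[\S\S2 and 4]{AD}.
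\begin{itemize}
\item The pencil has nine base points. At each of them, taking the tangent line identifies the members of the pencil with the tangent directions.
\item Four members are triangles. They have twelve \emph{sides} and twelve \emph{vertices} in all. Each side contains three base points and two vertices, and these five points are distinct. The vertices form the $H$-orbit of $(1:1:1)$.
\item $H$ acts on the parameter line of the pencil as the tetrahedral group, whose orbits have at least four points. The kernel $K$ of this action has order $18$, contains the permutations of the coordinates, and is transitive on the base points.
\end{itemize}

The foliation $\Hf_4$ is the Hesse pencil itself. It is defined by
\[
v=X(Y^3-Z^3)\partial_X+Y(Z^3-X^3)\partial_Y+Z(X^3-Y^3)\partial_Z,
\]
and its affine form is that of $\G_d$ with $d=4$. The field $v$ is semi-invariant under $H$, because $3\,\iota_v(dX\wedge dY\wedge dZ)=dU\wedge dV$. As $H$ acts through linear maps, the field
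\[
Dv\cdot v=\textstyle\sum X\big(Y^6+Z^6+4Y^3Z^3-3X^3Y^3-3X^3Z^3\big)\partial_X
\]
is semi-invariant too. It defines $\Hf_7$, which in the affine chart is tangent to
\[
x(1-x^3)(1+x^3+7y^3)\partial_x+y(1-y^3)(1+y^3+7x^3)\partial_y.
\]
Both foliations are singular at the points of $\mu_3^2$, so Lemma \ref{finite} applies.

\subsection{The Bernoulli foliations $\Pf_5$ and $\Pf_{11}$}\label{bern}
Put $\rho=x\,dy-y\,dx$ and
\[
\Phi_6=xy(x^4-y^4),\qquad \Phi_{12}=xy(x^{10}+11x^5y^5-y^{10}).
\]
The zeros of these polynomials in $\PP^1$ are the vertices of an octahedron and of an icosahedron. They are invariant under $\overline T$ and $\overline I$, respectively \cite{K}. For $s=6,12$, the foliation $\Pf_{s-1}$ is defined by
\[
\rho+d\Phi_s.
\]
By Euler's formula, a common factor of the two coefficients divides $\Phi_s$. It is therefore homogeneous, so it divides $x$ and $y$ and is constant. Since the top component $d\Phi_s$ is not a multiple of $\rho$, the degree is $s-1$. Each coordinate axis contains $s-1$ singular points, so Lemma \ref{finite} applies.

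The foliation $\Pf_5$ is preserved by $\overline T$ and by $(x,y)\mapsto(ix,y)$, which normalizes $\overline T$. This gives $\overline T\rtimes\mu_4$. The foliation $\Pf_{11}$ is preserved by $\overline I$ and by the homotheties in $\mu_5$. This gives $\overline I\times\mu_5$.

\section{Finite subgroups of $\pgl(3,\C)$ and plan of the proof}\label{org}

By Blichfeldt's classification \cite[Chapter XII]{MBD}, a finite subgroup of $\pgl(3,\C)$ has at least one of the following properties:
\begin{itemize}
\item it fixes a point;
\item it preserves a triangle;
\item it is conjugate to a subgroup of $H$ that contains $K$ and has order $36$, $72$ or $216$;
\item it is isomorphic to $A_5$, $\psl(2,7)$ or $A_6$.
\end{itemize}
A group fixing a point lies in $\gl(2,\C)$, as in Lemma \ref{stab}. If its image in $\pgl(2,\C)$ is cyclic or dihedral, then it preserves a pair of points at infinity, and hence a triangle. Otherwise the image is tetrahedral, octahedral or icosahedral, and we call the group \emph{polyhedral}.

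In the four propositions below, and in the sections that prove them, $\F$ has degree $d\ge2$, the group $G=\aut(\F)$ is finite, and
\begin{equation}\label{large}
|G|\ge3N.
\end{equation}

\begin{proposition}\label{ptri}
If $G$ preserves a triangle, then either $\F$ is equivalent to $\J_d$ and $|G|=3N$, or $\F$ is equivalent to one of $\Sf$, $\F_d$, $\G_d$ (the last two with $d\ge5$) and $|G|=f(d)$.
\end{proposition}

\begin{proposition}\label{ppoly}
If $G$ is polyhedral, then $\F$ is equivalent to $\Pf_5$ or $\Pf_{11}$, and $|G|=f(d)$.
\end{proposition}

\begin{proposition}\label{phesse}
If $K\subset G\subset H$ and $|G|\in\{36,72,216\}$, then $\F$ is $\Hf_4$ or $\Hf_7$, and $|G|=216=f(d)$.
\end{proposition}

\begin{proposition}\label{psimple}
The group $G$ is not isomorphic to $A_5$, $\psl(2,7)$ or $A_6$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{bound} and \ref{main}]
By the propositions, \eqref{large} implies that $\F$ is in the table and that $|G|$ equals $3N$ or $f(d)$. We have $3N\le f(d)$, with equality only for $d=3$. This proves the bound in Theorem \ref{bound}.

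Conversely, by Section \ref{examples}, each foliation in the table has a finite automorphism group containing the listed group. Below the first row, the listed group has order $f(d)$, so it is the whole group. The order of $\aut(\J_d)$ is a multiple of $3N$, and it equals $3N$ or $f(d)$. Since $f(d)<6N$ for $d\ne4$, and $63\nmid216$, it equals $3N$. Finally, $\Sf$, $\J_3$, $\Hf_4$ and $\F_d$ for $d\ge5$ attain the bound.
\end{proof}

\section{Groups preserving a triangle}\label{triangle}

Let $G$ preserve the triangle $XYZ=0$. The diagonal elements of $G$ form a normal subgroup $\Delta$, and $G/\Delta\subset S_3$. Write
\[
\omega=\sum_{m\in\Sigma}X^{m_1}Y^{m_2}Z^{m_3}\,\eta_m,\qquad
\eta_m=a_{m,1}\frac{dX}X+a_{m,2}\frac{dY}Y+a_{m,3}\frac{dZ}Z\ne0,
\]
with constants $a_{m,i}$. We call the elements of $\Sigma$ the \emph{weights} of $\F$. We have $\sum_ia_{m,i}=0$, and $a_{m,i}=0$ whenever $m_i=0$. So a weight $m$ has at most one zero coordinate, and if it has one, then $m$ determines the line $\C\eta_m$. In particular $\Sigma$ lies in the hexagon
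\[
\Pi=\{m\in\mathbb R^3:\ m_1+m_2+m_3=d+2,\ \ 0\le m_i\le d+1\},
\]
whose vertices are the permutations of $(d+1,1,0)$.

Let $\Lambda=\{u\in\Z^3:\sum u_i=0\}$ be the character lattice of the diagonal torus of $\pgl(3,\C)$. Let $L\subset\Lambda$ be generated by the differences of weights. A diagonal matrix $t$ multiplies the term of weight $m$ by $t^m=t_1^{m_1}t_2^{m_2}t_3^{m_3}$. Hence $\Delta=\operatorname{Hom}(\Lambda/L,\C^*)$, and
\[
|\Delta|=[\Lambda:L].
\]
We normalize areas so that the triangle spanned by a basis of $\Lambda$ has area $1$. Two consequences follow.
\begin{enumerate}
\item[(a)] The weights are not collinear, and any three noncollinear weights span a triangle of area at least $|\Delta|$.
\item[(b)] If $\Sigma=\{m,m',m''\}$, then $\Sigma$ and the lines $\C\eta_m$, $\C\eta_{m'}$, $\C\eta_{m''}$ determine $\F$ up to a diagonal map. Indeed, $t\mapsto(t^{m'-m},t^{m''-m})$ maps onto $(\C^*)^2$.
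\end{enumerate}

\begin{lemma}\label{hexagon}
A triangle contained in $\Pi$ has area at most $N$. Equality holds only for the two triangles formed by alternate vertices of $\Pi$.
\end{lemma}

\begin{proof}
The two alternate triangles have area
$\det\left(\begin{smallmatrix}d+1&-d\\ d&1\end{smallmatrix}\right)=N$.
Any other triangle formed by three vertices of $\Pi$ has a side of $\Pi$ as its base. This base has lattice length $1$ or $d$ and lies on a line $m_i=\text{const}$. So the height is at most $d+1$, and the area is at most $d(d+1)<N$.

For an arbitrary triangle, write each vertex as a convex combination of vertices of $\Pi$. The signed area is affine in each vertex, so it is a weighted average of signed areas of triples of vertices of $\Pi$. This proves the bound. If equality holds, every triple with positive weight is alternate. Two vertices of an alternate triple determine the third, so only one triple has positive weight.
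\end{proof}

\begin{proof}[Proof of Proposition \ref{ptri}]
Suppose first that $[G:\Delta]\le3$, so that $|\Delta|\ge N$. By (a) and Lemma \ref{hexagon}, we have $|\Delta|=N$ and $|G|=3N$, and every noncollinear triple of weights is alternate. Fix such a triple. A fourth weight would give a second noncollinear triple sharing two points with it, which is impossible. So, after permuting the coordinates,
\[
\Sigma=\{(d+1,1,0),\ (0,d+1,1),\ (1,0,d+1)\}.
\]
These are the weights of $\J_d$, and each has a zero coordinate. By (b), $\F$ is equivalent to $\J_d$.

Suppose now that $G/\Delta=S_3$, so that $2|\Delta|\ge N$. Diagonal maps fix the forms $\eta_m$. Hence the set of pairs $(m,\C\eta_m)$ is stable under permutations of the coordinates, and so is $L$.

Since $X$ does not divide $\omega$, some weight $m$ has $m_1\le1$. Its coordinates are not all equal, because their sum exceeds $3$. Let $k$ be the least positive difference between two of them. Exchanging these two coordinates and subtracting, we find a permutation of $(k,-k,0)$ in $L$. Thus $k\Lambda\subset L$, so $|\Delta|$ divides $k^2$, and
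\begin{equation}\label{k}
4k^2\ge2N>(d+1)^2.
\end{equation}
As $2k>d+1$, the coordinates of $m$ take only two values, the smaller being $0$ or $1$. Now $(k,0,0)$ has two zeros, and the sum of $(k+1,k+1,1)$ exceeds $d+2$. Up to order, two possibilities remain:
\begin{itemize}
\item $m=(k,k,0)$ with $2k=d+2$, where \eqref{k} forces $d=k=2$;
\item $m=(d,1,1)$ with $k=d-1$, where \eqref{k} forces $d\ge5$.
\end{itemize}
In both cases $k^2<N\le2|\Delta|$. Therefore $|\Delta|=k^2$, $L=k\Lambda$ and $|G|=6k^2=f(d)$. Every weight is then congruent to $m$ modulo $k$. The only such points of $\Pi$ are the three permutations of $m$, so (b) applies.

If $m=(2,2,0)$, the weights determine the lines $\C\eta_m$, and we obtain $\Sf$. If $m=(d,1,1)$, then $\eta_m$ is an eigenvector of the exchange of $Y$ and $Z$. It is thus proportional to
\[
\frac{dY}Y-\frac{dZ}Z\qquad\text{or}\qquad\frac{dY}Y+\frac{dZ}Z-2\,\frac{dX}X.
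\]
The other two lines follow by cyclic permutation, and we obtain $\F_d$ or $\G_d$, respectively.
\end{proof}

\section{Polyhedral groups}\label{poly}

Let $G\subset\gl(2,\C)$ be polyhedral, and let $r\in\{12,24,60\}$ be the order of its image in $\pgl(2,\C)$. The orbits in $\PP^1$ with fewer than $r$ points have sizes $(4,4,6)$, $(6,8,12)$ and $(12,20,30)$, respectively \cite{K}. So an orbit with fewer than $r/3$ points exists only for $r=24$ or $60$. It is then unique, and in suitable linear coordinates its equation is $\Phi=\Phi_s$, with $s=6$ or $12$. Note that $2s>r/3$.

Each homogeneous component of a semi-invariant polynomial is semi-invariant, so its divisor in $\PP^1$ is a sum of orbits. Consequently:
\begin{itemize}
\item[$(*)$] A semi-invariant polynomial of degree less than $r/3$ is constant if $r=12$, and is a linear combination of $1$ and $\Phi$ otherwise.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{ppoly}]
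In the affine chart write $\omega=A\,dx+B\,dy$. The origin is singular by Lemma \ref{stab}. So the homogeneous components of $\omega$ have coefficients of degrees between $1$ and $d+1$. At least two degrees occur, since otherwise $G$ would contain all homotheties. Let $\mu_n$ be the group of homotheties in $G$. The degrees that occur are congruent modulo $n$, so $n\le d$. From $rd\ge rn=|G|>3d(d+1)$ we get
\[
d+1<r/3.
\]

Consider the tangency $\tau=xA+yB=-C(x,y,1)$ with the pencil of lines $\rho=0$. It is nonzero and semi-invariant, has degree at most $d+1$, and vanishes at the origin. By $(*)$, we have $r\ne12$ and $\tau=s\beta\Phi$ with $\beta\ne0$; in particular $s\le d+1$. By Euler's formula, $\omega-\beta\,d\Phi$ vanishes on $x\partial_x+y\partial_y$. Hence it equals $Q\rho$ with $\deg Q\le d$. Each element of $G$ multiplies $\omega$ and $\tau$ by the same constant, so $Q$ is semi-invariant. Applying $(*)$ again,
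\[
\omega=\alpha\rho+\beta\,d\Phi+\gamma\,\Phi\rho
\]
with constants $\alpha,\gamma$. The three terms have degrees $1$, $s-1$ and $s+1$.

If $\gamma\ne0$, then $n\le2$ and $|G|\le2r<3s(s-1)<3N$, contrary to \eqref{large}. So $\gamma=0$, and then $\alpha\ne0$. A homothety turns $\omega$ into a multiple of $\rho+d\Phi$, which defines $\Pf_{s-1}$. Finally, $n$ divides $s-2$, so $|G|\le r(s-2)=f(s-1)$. The subgroup found in \S\ref{bern} gives equality.
\end{proof}

\section{Primitive groups}\label{primitive}

\subsection{The Hessian group and its subgroups}

\begin{proof}[Proof of Proposition \ref{phesse}]
The vertex $(1:1:1)$ is fixed by $S_3\subset K$. Since $K$ is normal in $H$, all twelve vertices have nonabelian stabilizers in $K$. They are singular points of $\F$ by Lemma \ref{stab}. Hence $N\ge13$, which rules out $|G|=36$. By \eqref{large},
\[
\text{either}\quad|G|=72\ \text{ and }\ d\le4,\qquad\text{or}\quad G=H\ \text{ and }\ d\le7.
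\]

Let $p$ be a base point. As $K$ is transitive on the base points, the stabilizer $G_p$ maps onto $G/K$. So $G_p$ acts on the tangent directions at $p$ as the Klein four-group in the first case, and as the tetrahedral group in the second. It fixes no direction, so $p$ is singular too. Thus every side contains five common singular points of $\F$ and $\Hf_4$.

If $\F=\Hf_4$, then $G=H$ and we are done. Otherwise, let $\omega_4$ define $\Hf_4$ and write $\omega\wedge\omega_4=\tau\Omega$. The curve $\tau=0$ is $G$-invariant and has degree $d+5$. We add up its multiplicities at the five points of a side.
\begin{itemize}
\item If $|G|=72$, the sum is at least $5\cdot2=10>d+5$.
\item If $G=H$, the tangent cone at a base point is invariant under the tetrahedral group, so it has degree at least $4$. The sum is at least $3\cdot4+2\cdot2=16>d+5$.
\end{itemize}
By B\'ezout's theorem, the curve contains all twelve sides. Hence $d=7$, $G=H$, and $\tau$ is the product of the equations of the sides.

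The same reasoning applies to $\Hf_7$, which is $H$-invariant of degree $7$. So we can choose a form $\omega_7$ defining $\Hf_7$ with
\[
\omega\wedge\omega_4=\omega_7\wedge\omega_4\ne0.
\]
The coefficients of $\omega_4$ have no common factor, so $\omega-\omega_7=Q\omega_4$ for a cubic form $Q$. The displayed equality also shows that a matrix representing an element of $H$ multiplies $\omega$ and $\omega_7$ by the same constant. Thus $Q$ is semi-invariant under $H$.

The group $H$ contains the diagonal matrices with entries in $\mu_3$, so $Q$ is a monomial or a combination of $X^3,Y^3,Z^3$. It also contains the permutations of the coordinates, so $Q$ is a multiple of $U$ or of $V$. But $H$ fixes no member of the pencil. Therefore $Q=0$ and $\F=\Hf_7$.
\end{proof}

\subsection{The simple groups}

Let $D_n$ be the dihedral group of order $2n$. We need three standard facts about the groups $A_5$, $\psl(2,7)$ and $A_6$, of orders $60$, $168$ and $360$ \cite{ATLAS}:
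\begin{itemize}
\item their elements have orders in $\{1,2,3,4,5,7\}$;
\item the centralizer of a nontrivial element has order at most $9$;
\item they contain $D_n$ for $n$ in $\{3,5\}$, $\{3,4\}$ and $\{3,4,5\}$, respectively.
\end{itemize}
The orbits used in the next proof are classical, but they are quickly derived.

\begin{proof}[Proof of Proposition \ref{psimple}]
Suppose that $G$ is one of these groups, and take one of the listed subgroups $D_n$. Its cyclic subgroup of order $n$ has one or three isolated fixed points in $\PP^2$. The quotient of order $2$ permutes them, so $D_n$ fixes a point $p$. By Lemma \ref{stab}, $p$ is singular and $G_p\subset\gl(2,\C)$.

We claim that $G_p=D_n$. If $G_p$ contains a nontrivial homothety, it centralizes that element, so $|G_p|\le9$ and the claim follows. Otherwise $G_p$ embeds in $\pgl(2,\C)$. It does not contain $A_4$, which has no faithful two-dimensional representation. So it is a dihedral group $D_{n'}$ with $n\mid n'$, and the list of element orders gives $n'=n$.

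Thus $\sing(\F)$ contains an orbit of exactly $|G|/2n$ points for each listed $n$. In the three cases we obtain
\[
N\ge10+6,\qquad N\ge28+21,\qquad N\ge60+45+36.
\]
Since $N=d^2+d+1$, the first two inequalities improve to $N\ge21$ and $N\ge57$. In every case $3N>|G|$, contrary to \eqref{large}.
\end{proof}

\end{document}
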